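\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\Vcat}{\V\text{-}\mathsf{cat}}
\newcommand{\Wcat}{\W\text{-}\mathsf{cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\DD}{\mathbb D}
\newcommand{\NN}{\mathbb N}
\newcommand{\op}{\mathit{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\po}{\mathsf o}
\newcommand{\pu}{\mathsf u}

\begin{document}

\title{Solving metric domain equations without contraction}
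\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalised metric spaces, domain theory, recursive domain equations, lambda calculus, automatic continuity, enriched category theory}

\begin{abstract}
Recursive domain equations are solved in complete metric spaces at the price of inserting contraction factors. We construct a complete separable metric space $L$ over which these factors are not needed. On the retracts of the spaces $[Z,L]$ of all non-expanding maps into $L$, every locally Lipschitz functor of mixed variance has a canonical fixed point up to isometry. These retracts are closed under products, and under $[Z,-]$ for every generalised metric space $Z$.

\medskip\noindent
In particular, Scott's equation has non-trivial solutions in complete metric spaces. We exhibit a space with $D\cong D\times D\cong[D,D]$ that models the untyped lambda calculus. For equations built from sums, products and function spaces, with sums of retracts as parameters, we show that the number of components is the only obstruction to a solution.

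\medskip\noindent
The proofs rest on a rigidity theorem: $L$ is a monoid with zero, and every Lipschitz map $L^{\NN}\to L$ is a finite monomial. It follows that the metric alone determines a complete partial order for which all Lipschitz maps are continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Domain theory began with the equation
\begin{equation}\label{eq:scott}
X\cong[X,X].
\end{equation}
By Cantor's theorem its only solutions in sets are singletons. Scott \cite{Scott72} obtained non-trivial ones by ordering $X$ and admitting only continuous functions into $[X,X]$, and Smyth and Plotkin \cite{SP} extended his method to all locally continuous functors.

\medskip\noindent
A second tradition, starting from de Bakker and Zucker \cite{BZ}, works with complete metric spaces. Here $[X,Y]$ consists of \emph{all} non-expanding maps, with the supremum metric. The basic existence theorem, due to America and Rutten \cite{AR}, is a categorical form of Banach's theorem and requires the functor to be contractive; see also \cite{BST}. So one does not solve a given equation, but a modification of it in which distances have been multiplied by $\frac12$. The known way to avoid this is to fall back on Scott's method and discard the maps that are not continuous, either for limits in a non-symmetric metric \cite{Wagner} or for an order supplied as extra structure \cite{AGHKC}.

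\medskip\noindent
Balan, Kurz and Velebil \cite{BKV} asked how the solutions of one equation in different categories are related. They extended every set functor $T$ to an enriched functor $T_\V$ on the category $\Vcat$ of generalised metric spaces, and proved that the final $T_\V$-coalgebra is the final $T$-coalgebra with the discrete metric. For these covariant equations, then, the passage to metric spaces does not change the canonical solution. Equations of mixed variance, \eqref{eq:scott} among them, lie outside their theory.

\medskip\noindent
Can such equations be solved in metric spaces as they stand, with no contraction factor, no extra structure and no map discarded?

\medskip\noindent
The familiar spaces suggest that they cannot. A non-trivial solution of \eqref{eq:scott} cannot be ultrametric and cannot contain a geodesic segment (Proposition~\ref{prop:cantor}). Further obstacles to metric models of the lambda calculus are studied in \cite{DHLP}. As far as we know, no metric space with more than one point was known to satisfy \eqref{eq:scott}. We will show that the answer is nevertheless positive, for \eqref{eq:scott} and for a large class of other equations.

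\medskip\noindent
The idea is easily described. Suppose that a metric space $L$ is also a commutative monoid with a zero, and that the only Lipschitz maps $L^\NN\to L$ are the monomials
\[
x\mapsto c\,x_0^{m_0}\cdots x_k^{m_k}.
\]
Read $0$ as ``undefined''. A monomial inspects finitely many arguments and is undefined as soon as one of them is, so it is Scott-continuous. If the metric is chosen suitably near $0$, this property spreads from $L^\NN$ to the function space $[Z,L]$ for every $Z$. Since an enriched functor acts on function spaces by non-expanding maps, it is then locally continuous for free.

\medskip\noindent
It remains to find $L$. We start from the extension of the multiset functor computed in \cite[Section~3.6]{BKV}, which is the matching metric. We apply it to a square, metrised so that each rational segment is, at certain scales, much quicker to travel along than anything outside it. One point of the square is made the unit and another the zero, and the result is completed.

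\medskip\noindent
That all maps may be continuous is the guiding principle of synthetic domain theory \cite{Hyland}, where it is realised inside a topos. Spaces with few maps have a long history in topology, and the closest precedent for our rigidity theorem is Trnkov\'a's construction of metrisable spaces with prescribed free clones \cite{Trnkova}; see also \cite{Cook}. The description of programs by monomials goes back to Girard \cite{Girard88}. Our problem differs from that of finding reflexive objects among Hausdorff spaces and continuous maps \cite{HM,Rice}. Indeed, a Tychonoff space of that kind contains no non-trivial path \cite{Rice}, whereas our solutions of \eqref{eq:scott} are path-connected.

\medskip
\paragraph{\bf Summary of main results.}
Call a space a \emph{domain} if it is a retract of $[Z,L]$ for some generalised metric space $Z$.
\begin{enumerate}
\item Every Lipschitz map from a countable power of $L$ to $L$ is a monomial (Theorem~\ref{thm:rigid}). Consequently every domain is a complete partial order in an intrinsic way, and every Lipschitz map between domains is continuous for this order (Theorem~\ref{thm:auto}).

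\item Every locally Lipschitz functor of mixed variance on domains has a minimal invariant, unique up to isometry (Theorem~\ref{thm:main}). No bound on the Lipschitz constant and no accessibility is assumed. In particular, $X\cong[G(X,X),L]$ has a solution for \emph{every} enriched functor $G$ on $\Vcat$, and every domain is a retract of a solution of \eqref{eq:scott} (Theorem~\ref{thm:scott}).

\item An equation built from $+$, $\times$, $[-,-]$ and sums of domains has a non-empty solution in $\Vcat$ if and only if the induced equation on components has one in $\Set$ (Theorem~\ref{thm:shadow}).

\item There is an explicit non-trivial complete metric space with $D\cong D\times D\cong[D,D]$ on which application is non-expanding even for the maximum metric (Theorem~\ref{thm:lambda}).
\end{enumerate}
In Section~\ref{sec:base} the solution theorem is carried over to other quantales, including that of probabilistic metric spaces.

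\section{Preliminaries}

We fix notation, recall the one result of classical domain theory that we use, and explain why the space $L$ has to be unusual. For enriched categories we refer to \cite{Kelly} and \cite[Section~2]{BKV}.

\subsection{Generalised metric spaces}

Let $\V$ be the quantale $([0,\infty],\ge,+,0)$. A $\V$-category, or simply a \emph{space}, is a set with a distance $d$ valued in $[0,\infty]$ that vanishes on the diagonal and satisfies the triangle inequality \cite{Lawvere}. It is a \emph{metric space} if $d$ is symmetric and separates points. Spaces and non-expanding maps form a complete and cocomplete category $\Vcat$. Isomorphisms and retracts are always meant in this category, so $\cong$ denotes isometry.

\medskip\noindent
Products carry the supremum distance, and different summands of a coproduct are at distance $\infty$. Sets are regarded as discrete spaces, that is, as coproducts of points. The tensor product $X\otimes Y$ carries the sum distance. The internal hom $[X,Y]$ is the set of all non-expanding maps with $d(f,g)=\sup_x d(fx,gx)$. We have $[Y,[Z,R]]\cong[Y\otimes Z,R]$, and $[-,R]$ turns colimits into limits.

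\medskip\noindent
A map $f$ is \emph{Lipschitz} if $d(fx,fy)\le C\,d(x,y)$ for some constant $0<C<\infty$. A functor is \emph{locally Lipschitz} if its action on each hom-space is Lipschitz. For functors of several variables we ask this in each variable separately. Examples are $+$, $\times$, $\otimes$, $[-,-]$ and all $\Vcat$-enriched functors, among them the functors $T_\V$ of \cite{BKV}. The class is closed under composition and under identification of variables of the same variance.

\subsection{Order-enriched categories}

A \emph{cpo} is a poset with a least element $\bot$ and suprema of increasing sequences. A map is \emph{order-continuous} if it is monotone and preserves these suprema. An \emph{embedding-projection pair} $(e,p)$ in a cpo-enriched category satisfies $pe=\id$ and $ep\sqsubseteq\id$. The following is the standard consequence of the limit-colimit coincidence.

\begin{thm}[{\cite[Theorems 2 and 3]{SP}}]\label{thm:SP}
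Let $\mathbb K$ be a category whose hom-sets are cpos and whose composition is order-continuous. Let $G:\mathbb K^\op\times\mathbb K\to\mathbb K$ be order-continuous on hom-sets, and let $(e_0,p_0)$ be an embedding-projection pair from $W_0$ to $G(W_0,W_0)$. Put
\[
W_{n+1}=G(W_n,W_n),\qquad e_{n+1}=G(p_n,e_n),\qquad p_{n+1}=G(e_n,p_n).
\]
If the diagram of the $p_n:W_{n+1}\to W_n$ has a limit $W$ in $\mathbb K$, then $W\cong G(W,W)$ and $W_0$ is a retract of $W$.
\end{thm}

\subsection{Where Cantor's argument applies}

The next observation is a metric relative of the theorem of Dilworth and Gleason on posets \cite{DG}.

\begin{prop}\label{prop:cantor}
Let $X$ and $R$ be metric spaces and let $a\neq b$ be points of $R$. If $X$ is ultrametric, or if $a$ and $b$ are joined by a geodesic segment, then there is no isometric embedding $j:[X,R]\to X$.
\end{prop}

\begin{proof}
Put $r=d(a,b)$. For each $A\subseteq X$ there is a non-expanding $f_A:X\to R$ with value $a$ on $A$ and value $b$ wherever $d(x,A)\ge r$. In the ultrametric case, send all $x$ with $d(x,A)<r$ to $a$. In the other case, compose $\min(r,d(-,A))$ with the geodesic.

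Given $j$, define $x_\alpha=j(f_{A_\alpha})$ for all ordinals $\alpha$, where $A_\alpha=\{x_\beta\mid\beta<\alpha\}$. We claim that $d(x_\beta,x_\alpha)\ge r$ whenever $\beta<\alpha$. Indeed, $f_{A_\alpha}(x_\beta)=a$, while $f_{A_\beta}(x_\beta)=b$ by induction. So the $x_\alpha$ are pairwise distinct, which is impossible in a set.
\end{proof}

\section{A metric monoid with few maps}

In this section we construct $L$ and determine the Lipschitz maps between its powers.

\subsection{A metric on the square}

Let $K=[-3,3]^2$, with Euclidean norm $\|\cdot\|$. A \emph{rational segment} is a closed segment in $K$ whose endpoints have rational coordinates. For such a segment $J$, let
\[
q_J(s,t)=\min\bigl(\|s-t\|,\ \dist(s,J)+\dist(t,J)\bigr)
\]
be the pseudometric obtained from the Euclidean metric by collapsing $J$ to a point. Fix a list $J_1,J_2,\dots$ in which every rational segment occurs infinitely often, and put
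\[
\rho_n(s,t)=n!\,\bigl(\|s-t\|+n\,q_{J_n}(s,t)\bigr),
\qquad
d_K(s,t)=\inf_{n\ge1}\Bigl(\frac1{n!}+\rho_n(s,t)\Bigr).
\]

\begin{lem}\label{lem:K}
The function $d_K$ is a metric that dominates the Euclidean metric and induces the same topology. Moreover, for $n\ge2$:
\begin{enumerate}
\item if $s,t\in J_n$, then $d_K(s,t)\le 1/n!+n!\,\|s-t\|$;
\item if $d_K(s,t)<1/(n-1)!$, then $q_{J_n}(s,t)\le d_K(s,t)/(n\cdot n!)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\rho_n$ is a metric, and $\|s-t\|\le\rho_n(s,t)\le(n+1)!\,\|s-t\|\le\rho_{n+1}(s,t)$. Hence
\[
\|s-t\|\le d_K(s,t)\le 1/n!+(n+1)!\,\|s-t\|\qquad\text{for all }n.
\]
This shows that $d_K$ vanishes exactly on the diagonal, and gives the claim on topologies. For the triangle inequality, note that $\rho_k(s,w)\le\rho_n(s,t)+\rho_m(t,w)$ for $k=\min(n,m)$.

Item (1) holds because $q_{J_n}$ vanishes on $J_n$. Under the hypothesis of (2), the terms of index less than $n$ do not contribute to the infimum, so $d_K(s,t)\ge\rho_n(s,t)$.
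\end{proof}

\subsection{Multisets with a zero}

Fix the points $\pu=(0,0)$ and $\po=(1,0)$ of $K$. They will become the unit and the zero.

\begin{defi}
A \emph{listing} is a sequence in $K\setminus\{\po\}$ that converges to $\pu$ and takes the value $\pu$ infinitely often. A \emph{multiset} is a listing up to permutation. The set $L$ consists of all multisets and one further element $0$.
\end{defi}

For a multiset $c$ and $E\subseteq K$, write $c(E)$ for the number of entries in $E$. This number is finite if $\pu$ is not in the closure of $E$, and $c$ is determined by its multiplicities $c(s)$ for $s\neq\pu$.

Multisets are multiplied by interleaving listings, so that multiplicities add, and $0$ is absorbing. This makes $L$ a commutative monoid without zero divisors. We identify $s\in K\setminus\{\po\}$ with the multiset listed by $(s,\pu,\pu,\dots)$, so that $\pu$ is the unit $1$.

The \emph{height} of a point is $\nu(s)=\min(1,\|s-\po\|)$. The height $\nu(c)>0$ of a multiset is the least height of its entries, and $\nu(0)=0$. Thus
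\[
\nu(cc')=\min(\nu(c),\nu(c')).
\]

For a continuous pseudometric $q$ on $K$, the \emph{matching distance} of two multisets is
\[
\beta_q(c,c')=\inf\,\sup_k q(s_k,s'_k),
\]
the infimum being over listings $(s_k)$ of $c$ and $(s'_k)$ of $c'$. It satisfies the triangle inequality because any two listings of one multiset differ by a permutation. This is the matching metric of \cite{BKV}, except that points can be created at $\pu$, as they can on the diagonal of a persistence diagram \cite{CEH}.

\begin{lem}\label{lem:match}
Suppose $\beta_q(c,c')=0$, and let $E=\{t\mid q(s,t)=0\}$ for a point $s$ with $q(s,\pu)>0$. Then $c(E)=c'(E)$.
\end{lem}

\begin{proof}
Only finitely many entries $t$ of $c$ and $c'$ satisfy $q(s,t)<q(s,\pu)/2$. So there is $\eta>0$ such that every entry with $q(s,t)<\eta$ lies in $E$. Two listings that are $\eta/2$-close have their entries from $E$ in the same positions.
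\end{proof}

Write $\beta$ for $\beta_{d_K}$, and put $\beta(c,c')=\infty$ if $c$ or $c'$ is $0$. The metric of $L$ allows a multiset of small height to be forgotten at small cost:
\begin{equation}\label{eq:d}
d(c,c')=\min\bigl(\beta(c,c'),\ \delta(\nu(c),\nu(c'))\bigr),
\qquad
\delta(r,r')=\max\bigl(\min(r,r'),\ |r-r'|\bigr).
\end{equation}
The function $\delta$ is chosen for the sake of item (3) below.

\begin{prop}\label{prop:L}
$(L,d)$ is a complete separable metric space of diameter $1$. For all $a,a',b,c,c'\in L$:
\begin{enumerate}
\item $d(c,0)=\nu(c)$ and $|\nu(c)-\nu(c')|\le d(c,c')$;
\item $d(ac,a'c')\le\max(d(a,a'),d(c,c'))$;
\item $d(c,bc')\le\max(\nu(c),d(c,c'))$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) holds because $\nu$ is non-expanding on $(K,d_K)$. Together with $\delta\le1$ and $\nu(1)=1$, it gives the diameter. Points are separated by Lemma~\ref{lem:match}, since $\delta$ vanishes only at $(0,0)$.

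Consider the triangle inequality for $c,c',c''$. It is clear if both $d(c,c')$ and $d(c',c'')$ are given by $\beta$. Otherwise, say $d(c,c')$ is given by $\delta$. As $\delta$ is non-expanding in each variable,
\[
d(c,c'')\le\delta(\nu(c),\nu(c'))+|\nu(c')-\nu(c'')|\le d(c,c')+d(c',c'').
\]

For (2), let $r$ be the right-hand side. If $\beta(a,a')\le r$ and $\beta(c,c')\le r$, interleave the listings. Otherwise one of the four heights is at most $r$, so $\min(\nu(ac),\nu(a'c'))\le r$. Also $|\nu(ac)-\nu(a'c')|\le r$ by (1). Hence $\delta(\nu(ac),\nu(a'c'))\le r$.

For (3), let $r$ again be the right-hand side. Then $\nu(c)\le r$ and $0\le\nu(bc')\le\nu(c')\le\nu(c)+r$. Hence $\delta(\nu(c),\nu(bc'))\le r$.

Finite products of rational points are dense, so $L$ is separable. Finally, let $(c_n)$ be a Cauchy sequence. The heights converge to some $h$, and if $h=0$ then $c_n\to0$. If $h>0$, a tail of the sequence is Cauchy for $\beta$. Pass to a subsequence with $\beta(c_n,c_{n+1})<2^{-n}$, and choose listings one after another so that consecutive ones are uniformly $2^{-n}$-close. As $K$ is compact, they converge uniformly to a sequence that tends to $\pu$ and has entries of height at least $h$. Insert infinitely many entries $\pu$ into all these sequences, in the same positions. The limit becomes a listing of a multiset $c$, and $c_n\to c$.
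\end{proof}

\subsection{The rigidity theorem}

A \emph{monomial} on $L^I$ is a map $x\mapsto c\,x^m=c\prod_i x_i^{m_i}$, where $c\in L$ and $m\in\NN^I$ has finite support. Monomials are non-expanding by Proposition~\ref{prop:L}(2). If $c\ne0$, the map determines $c$ and $m$, as one sees by counting multiplicities.

\medskip\noindent
We first show that a path in $L$ which is as fast as a segment $J$ can only move the points that lie on $J$.

\begin{lem}\label{lem:local}
Let $J$ be a rational segment with $\po\notin J$, and let $\gamma:[0,1]\to L$ be continuous. Suppose there is a constant $C$ such that
\[
d(\gamma(t),\gamma(t'))\le C/n!\qquad\text{whenever } J_n=J \text{ and } |t-t'|\le 1/(n!)^2 .
\]
Then either $\gamma$ is constantly $0$, or it is nowhere $0$. In the second case, $\gamma(0)$ and $\gamma(1)$ have the same multiplicity at each point outside $J\cup\{\pu\}$, and if $\pu\notin J$ they have the same number of entries in $J$.
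\end{lem}

\begin{proof}
Suppose that $\gamma$ does not vanish on $[t_0,t_1]$, so that its height there is at least some $\eta>0$. Take $n>C+1$ with $J_n=J$ and $C/n!<\eta$. Divide $[t_0,t_1]$ into $(n!)^2$ equal steps.

The values of $\gamma$ at the ends of a step are at distance at most $C/n!<\eta$, so this distance is given by $\beta$. They therefore have listings that are uniformly $(C+1)/n!$-close for $d_K$. By Lemma~\ref{lem:K}(2), these listings are uniformly $(C+1)/(n\,(n!)^2)$-close for $q_J$. Summing over the steps,
\[
\beta_{q_J}(\gamma(t_0),\gamma(t_1))\le (C+1)/n .
\]
Since $n$ can be arbitrarily large, the left-hand side is $0$. By Lemma~\ref{lem:match}, the multisets $\gamma(t_0)$ and $\gamma(t_1)$ are related as in the statement.

Now let $\gamma(t_0)\neq0$. On the connected component of $t_0$ in the open set $\{t\mid\gamma(t)\ne0\}$, only entries in $J$ change. So the height of $\gamma$ there is at least $\min(\nu(\gamma(t_0)),\min_J\nu)>0$. The component is therefore closed, and equals $[0,1]$.
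\end{proof}

The second ingredient is an easy case of Specker's phenomenon \cite{Specker}.

\begin{lem}\label{lem:specker}
If $I$ is countable, every additive map $\psi:\NN^I\to\NN$ has the form $\psi(v)=\sum_i m_iv_i$ with $m$ of finite support.
\end{lem}

\begin{proof}
Assume $I\subseteq\NN$, and note that $\psi$ is monotone. Let $w_i=i$, let $k>\psi(w)$, and let $t$ be the indicator function of $\{i\in I\mid i\ge k\}$. From $kt\le w$ we get $\psi(t)=0$. If $v$ vanishes below $k$, then $lv\le l^2t+v^2$ pointwise for every $l\in\NN$. So $l\,\psi(v)\le\psi(v^2)$ for every $l$, and $\psi(v)=0$. Hence $\psi$ depends only on the coordinates below $k$.
\end{proof}

\begin{thm}\label{thm:rigid}
If $I$ is countable, every Lipschitz map $F:L^I\to L$ is a monomial.
\end{thm}

\begin{proof}
We regard $L^I$ as a monoid. For $s\in K\setminus\{\po\}$ and $v\in\NN^I$, write $s^v=(s^{v_i})_{i\in I}$. Let $Q$ be the set of rational points of $K\setminus\{\po,\pu\}$, and let $B$ be the submonoid of $L^I$ generated by all $s^v$ with $s\in Q$.

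\begin{enumerate}
\item \emph{$B$ is dense.} Given $\varepsilon>0$, choose a finite $Q_0\subseteq Q$ that is $\varepsilon$-dense in the compact space $(K,d_K)$. Let $x\in L^I$. In each coordinate $x_i\ne0$, move the entries within $\varepsilon$ of $\pu$ to $\pu$, and move each of the finitely many others to a nearest point of $Q_0$. Replace each coordinate $x_i=0$ by a point of $Q_0$ nearest to $\po$. The result is within $\varepsilon$ of $x$ and has the form $\prod_{s\in Q_0}s^{v_s}$.

\smallskip
\item \emph{Moving along a segment.} Let $J$ be a rational segment from $s$ to $s'$ that avoids $\po$. For $x\in B$ and $v\in\NN^I$, consider
\[
\gamma(t)=F\bigl(x\cdot((1-t)s+ts')^v\bigr).
\]
The map $w\mapsto xw^v$ is non-expanding from $(K\setminus\{\po\},d_K)$ to $L^I$. By Lemma~\ref{lem:K}(1), $\gamma$ satisfies the hypothesis of Lemma~\ref{lem:local}, with $C$ equal to $1+\|s-s'\|$ times a Lipschitz constant of $F$. So that lemma relates $F(xs^v)$ to $F(x{s'}^v)$.

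Any two rational points of $K$ can be joined by two rational segments avoiding a given finite set of other points. Joining $\pu$ to $s\in Q$, we see that $F(xs^v)=0$ if and only if $F(x)=0$. If $F(1)=0$, then $F$ vanishes on $B$, hence everywhere, and we are done. So assume that $c=F(1)\neq0$. Then $F$ is nowhere $0$ on $B$.

\smallskip
\item \emph{Each point acts only on its own multiplicity.} Let $s\in Q$ and let $w\ne s,\pu$ be any point of $K$. Joining $\pu$ to $s$ while avoiding $\po$ and $w$, we find that $F(xs^v)$ and $F(x)$ have the same multiplicity at $w$. Put
\[
\psi_s(v)=F(s^v)(s)-c(s)\in\mathbb Z .
\]
It follows that, for distinct $s_1,\dots,s_k\in Q$, the multiset $F(s_1^{v_1}\cdots s_k^{v_k})$ is obtained from $c$ by adding $\psi_{s_j}(v_j)$ to the multiplicity of $s_j$, for each $j$.

\smallskip
\item \emph{Additivity.} Let $s\neq s'$ be points of $Q$ such that the segment $J$ between them avoids $\po$ and $\pu$. By (2), the multisets $F({s'}^{v'}s^v)$ and $F({s'}^{v'+v})$ have equally many entries in $J$. By (3), this says that
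\[
\psi_{s'}(v')+\psi_s(v)=\psi_{s'}(v'+v).
\]
Taking $v'=0$ gives $\psi_s=\psi_{s'}$. So all $\psi_s$ are one map $\psi$, and $\psi$ is additive. It is non-negative, because $c(s)+l\,\psi(v)$ is a multiplicity for every $l\in\NN$.
\end{enumerate}

\noindent
By Lemma~\ref{lem:specker}, $\psi(v)=\sum_i m_iv_i$ with $m$ of finite support. Now (3) says that $F(x)=c\,x^m$ for $x\in B$, and by (1) this holds for all $x$.
\end{proof}

\section{Solving domain equations without contraction}

We now recover an order from the metric, and use it to solve equations.

\subsection{Automatic continuity}

\begin{defi}
A \emph{domain} is a retract of $[Z,L]$ for some space $Z$. Domains form a full subcategory $\DD$ of $\Vcat$.
\end{defi}

\begin{prop}\label{prop:closure}
Domains are non-empty, complete, path-connected metric spaces of diameter at most $1$. They are closed under retracts, under arbitrary products, and under $[Y,-]$ for every space $Y$.
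\end{prop}

\begin{proof}
The listed properties pass to retracts, so consider $[Z,L]$. It is complete and of diameter at most $1$ because $L$ is. Multiplying $f\in[Z,L]$ by a point that travels from $\pu$ towards $\po$ gives a path from $f$ to the constant map $0$. The closure properties follow from $\prod_j[Z_j,L]\cong[\coprod_jZ_j,L]$ and $[Y,[Z,L]]\cong[Y\otimes Z,L]$.
\end{proof}

Give $L$ the flat order, in which $c\sqsubseteq c'$ if $c=0$ or $c=c'$. On a domain $X$ define
\begin{equation}\label{eq:order}
x\sqsubseteq y\quad\Longleftrightarrow\quad \varphi(x)\sqsubseteq\varphi(y)\ \text{ for all }\varphi\in[X,L].
\end{equation}

\begin{thm}\label{thm:auto}
Every domain is a cpo under \eqref{eq:order}, and every Lipschitz map between domains is order-continuous. On products of domains, and on $[Y,X]$ for a domain $X$, the order and the suprema are pointwise.
\end{thm}

\begin{proof}
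First give $[Z,L]$ the pointwise flat order. An increasing sequence is eventually constant at each point, so its pointwise supremum is non-expanding. Thus $[Z,L]$ is a cpo.

We show that every Lipschitz $\varphi:[Z,L]\to L$ is order-continuous. Let $f_0\sqsubseteq f_1\sqsubseteq\cdots$ have supremum $f$. Let $n(z)$ be the least $n$ with $f_n(z)\neq0$, or $\infty$ if there is none. For $b\in L^\NN$ define
\[
H(b)(z)=
\begin{cases}
b_0b_1\cdots b_{n(z)}\,f(z)&\text{if }n(z)<\infty,\\
0&\text{otherwise.}
\end{cases}
\]
We claim that $H(b)$ is non-expanding. Given $z$ and $z'$, put $r=d(z,z')$. We use only that $r$ bounds $d(f(z),f(z'))$ and all $d(f_n(z),f_n(z'))$, so by symmetry we may assume $n(z)\le n(z')$. If $n(z)=n(z')$, apply Proposition~\ref{prop:L}(2). If $n=n(z)<n(z')$, then $f_n(z)=f(z)$ and $f_n(z')=0$, so $\nu(f(z))\le r$. Moreover, $H(b)(z)=a\,f(z)$ and $H(b)(z')=aa'f(z')$ for some $a,a'\in L$. By Proposition~\ref{prop:L}(2) and (3),
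\[
d\bigl(H(b)(z),H(b)(z')\bigr)\le d\bigl(f(z),a'f(z')\bigr)\le r .
\]

So $H$ maps $L^\NN$ to $[Z,L]$, and it is non-expanding because each $H(-)(z)$ is a monomial. By Theorem~\ref{thm:rigid}, $\varphi H$ is a monomial $c\,b^m$. Now
\[
f=H(1,1,1,\dots),\qquad f_n=H(\underbrace{1,\dots,1}_{n+1},0,0,\dots).
\]
Hence $\varphi(f)=c$, while $\varphi(f_n)$ is $c$ if $\supp m\subseteq\{0,\dots,n\}$ and is $0$ otherwise. So the sequence $\varphi(f_n)$ increases to $\varphi(f)$. Applying this to $f_0\sqsubseteq f_1=f_2=\cdots$ shows that $\varphi$ is monotone.

Since evaluations are non-expanding, it follows that \eqref{eq:order} is the pointwise order on $[Z,L]$, and that every Lipschitz map $[Z,L]\to[Z',L]$ is order-continuous.

Let $X$ be a domain, with $i:X\to[Z,L]$ and $p:[Z,L]\to X$ satisfying $pi=\id$. Non-expanding maps preserve \eqref{eq:order}, so $i$ is an order-isomorphism onto the set of fixed points of the order-continuous idempotent $ip$. Hence $X$ is a cpo with least element $p(0)$, and $i$ and $p$ are order-continuous. A Lipschitz map $g:X\to X'$ of domains equals $p'(i'gp)i$, so it is order-continuous too.

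The same retractions embed products and function spaces of domains, pointwise, into spaces of the form $[Z,L]$. This gives the last claim.
\end{proof}

In particular, every Lipschitz self-map of a domain has a least fixed point. This takes the place of Banach's theorem.

\subsection{The solution theorem}

To cover systems of equations, we work in a power $\DD^S$ for a set $S$. Its hom-spaces $\prod_s[X_s,Y_s]$ are domains, and their least elements $\bot$ are families of constant maps.

Let $F:(\DD^S)^\op\times\DD^S\to\DD^S$ be locally Lipschitz. By Theorem~\ref{thm:auto}, composition and the action of $F$ are order-continuous in each variable, hence jointly. Following \cite{Freyd,Pitts}, call an isomorphism $\theta:F(X,X)\to X$ a \emph{minimal invariant} if
\[
\id_X=\bigsqcup_n\Psi^n(\bot),\qquad\text{where}\quad\Psi(k)=\theta\,F(k,k)\,\theta^{-1}.
\]

\begin{thm}\label{thm:main}
Every locally Lipschitz functor $F:(\DD^S)^\op\times\DD^S\to\DD^S$ has a minimal invariant $X\cong F(X,X)$, and $X$ is unique up to isometry.
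\end{thm}

\begin{proof}
We have not shown that $\DD$ has all the limits needed in Theorem~\ref{thm:SP}. So we first solve a larger equation, and then cut its solution down by an idempotent, as in \cite{Scott76}. Write $X^*=[X,L]$. All constructions are performed componentwise in $S$.

\begin{enumerate}
\item \emph{There is $W$ with $W\cong F(W,W)^{**}$.} We apply Theorem~\ref{thm:SP} to $G=F(-,-)^{**}$, with $W_0$ the one-point domain $[\emptyset,L]$ and $e_0=\bot$. Put $Z_n=F(W_n,W_n)^*$. Then $W_{n+1}=Z_n^*$, and $p_{n+1}$ is the image under $(-)^*$ of $F(e_n,p_n)^*:Z_n\to Z_{n+1}$. The limit of the projections in $\Vcat$ is therefore $W=(\colim Z_n)^*$. This is a domain, so it is also the limit in $\DD$.

\smallskip
\item \emph{$F(W,W)$ is a retract of $W$.} By (1), it suffices to show that every domain $Y$ is a retract of $Y^{**}$. Let $i:Y\to Z^*$ have a left inverse $p$, and let $j:Z\to Y^*$ be the transpose of $i$. The canonical map $\eta:Y\to Y^{**}$ satisfies $j^*\eta=i$, so $pj^*$ is a left inverse of $\eta$.

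We thus have $u:F(W,W)\to W$ and $v:W\to F(W,W)$ with $vu=\id$.

\smallskip
\item \emph{Existence.} The map $\Phi(g)=u\,F(g,g)\,v$ on endomorphisms of $W$ is order-continuous and preserves idempotents. So the $h_n=\Phi^n(\bot)$ form an increasing sequence of idempotents, and their supremum $h$ is an idempotent with $\Phi(h)=h$. Split it as $h=ip$, with $i:X\to W$ and $pi=\id_X$. Put
\[
\theta=p\,u\,F(p,i),\qquad\theta'=F(i,p)\,v\,i .
\]
Then $\theta\theta'=p\,\Phi(h)\,i=\id$. Since $vhu=v\,\Phi(h)\,u=F(h,h)$, we also have $\theta'\theta=F(i,p)F(h,h)F(p,i)=\id$.

\smallskip
\item \emph{Minimality.} We have $\Psi(pgi)=p\,\Phi(hgh)\,i$ for every $g$, and $hh_nh\sqsupseteq h_n^3=h_n$. Hence $\Psi(ph_ni)\sqsupseteq ph_{n+1}i$. Also $ph_0i=\bot$, because the monotone surjection $p$ preserves least elements. By induction $\Psi^n(\bot)\sqsupseteq ph_ni$, so $\bigsqcup_n\Psi^n(\bot)\sqsupseteq phi=\id$. The converse inequality holds because $\Psi(\id)=\id$.

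\smallskip
\item \emph{Uniqueness.} Let $\zeta:F(Y,Y)\to Y$ be another minimal invariant. Define increasing sequences $f_n:X\to Y$ and $g_n:Y\to X$ by $f_0=\bot$, $g_0=\bot$ and
\[
f_{n+1}=\zeta\,F(g_n,f_n)\,\theta^{-1},\qquad g_{n+1}=\theta\,F(f_n,g_n)\,\zeta^{-1}.
\]
Then $g_nf_n=\Psi^n(\bot)$, so the suprema satisfy $gf=\id$. By symmetry $fg=\id$.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{cor:cps}
Let $R$ be a domain and let $G:\Vcat\times\Vcat^\op\to\Vcat$ be any locally Lipschitz functor. Then there is a complete metric space $X$ with $X\cong[G(X,X),R]$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:closure}, the functor $[G(-,-),R]$ takes its values in $\DD$.
\end{proof}

\begin{exas}
Each of the equations
\[
X\cong[X,L],\qquad X\cong L\times[X,X],\qquad X\cong[T_\V X,L]
\]
has a solution in complete metric spaces. In the last one, $T$ is an arbitrary set functor and $T_\V$ is its extension from \cite{BKV}. For instance, $T_\V$ may be the full powerset with the Pompeiu-Hausdorff distance. By contrast, Proposition~\ref{prop:cantor} shows that no metric space satisfies $X\cong[X,R]$ when $R$ is the unit interval.
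\end{exas}

For covariant functors, the minimal invariant is the solution considered in \cite{BKV}.

\begin{prop}
Let $F:\Vcat\to\Vcat$ be locally Lipschitz and send domains to domains. If $\theta:FX\to X$ is its minimal invariant in $\DD$, then $\theta^{-1}$ is a final coalgebra in $\Vcat$.
\end{prop}

\begin{proof}
Let $\xi:Y\to FY$ be a coalgebra. The coalgebra morphisms $Y\to X$ are the fixed points of the Lipschitz map $\Xi(f)=\theta\,F(f)\,\xi$ on the domain $[Y,X]$, so there is at least one. If $f$ is one, then $\Psi^n(\bot)f=\Xi^n(\bot)$ by induction. Hence $f=\bigsqcup_n\Xi^n(\bot)$.
\end{proof}

The minimal invariant of \eqref{eq:scott} is a point. To obtain other solutions we start the iteration elsewhere, as in \cite{Scott72}.

\begin{thm}\label{thm:scott}
Every domain is a retract of a domain $X$ with $X\cong[X,X]$.
\end{thm}

\begin{proof}
It suffices to treat $W_0=[Z_0,L]$. We apply Theorem~\ref{thm:SP} to $G=[-,-]$. Let $e_0(x)$ be the constant map at $x$, and let $p_0(f)=f(\bot)$. Then $p_0e_0=\id$, and $e_0p_0\sqsubseteq\id$ because every $f$ is monotone.

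Put $Z_{n+1}=W_n\otimes Z_n$, so that $W_n\cong[Z_n,L]$ for all $n$. Under these isomorphisms $p_n=[j_n,L]$, where $j_0(z)=(\bot,z)$ and $j_{n+1}=e_n\otimes j_n$. So the limit of the projections is $[\colim Z_n,L]$, which is a domain.
\end{proof}

\subsection{Relating solutions in sets and in metric spaces}

Domains are connected, so sums need separate treatment. Consider the expressions
\[
E\ ::=\ X\ \mid\ P\ \mid\ E+E\ \mid\ E\times E\ \mid\ [E,E],
\]
where $P$ ranges over non-empty coproducts of domains. These include all non-empty sets. Replacing each $P$ by the index set of its summands gives an expression $E_0$ that can be read in $\Set$.

\begin{thm}\label{thm:shadow}
The following are equivalent.
\begin{enumerate}
\item The equation $X\cong E(X)$ has a non-empty solution in $\Vcat$.
\item The equation $S\cong E_0(S)$ has a non-empty solution in $\Set$.
\end{enumerate}
Moreover, for every $S$ as in \textup{(2)} there is a solution $X=\coprod_{s\in S}X_s$ in which each $X_s$ is a domain. In particular, $X$ can be taken to be a complete metric space.
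\end{thm}

\begin{proof}
Let $X$ be as in (1). Let $S$ be its set of components, that is, of classes for the equivalence relation generated by finite distance. The discrete space $S$ is a retract of $X$, and likewise the index set of each $P$ is a retract of $P$. The three constructors preserve retracts, and they agree with their counterparts in $\Set$ on discrete spaces. So the discrete space $E_0(S)$ is a retract of $E(X)\cong X$, whence $|E_0(S)|\le|S|$. Now $E_0$ acts monotonically on non-zero cardinals. The least $\kappa\ge1$ with $|E_0(\kappa)|\le\kappa$ is therefore a solution as in (2).

Conversely, let $S$ be as in (2). By induction on $E$ we find functors $F^E_t:(\DD^S)^\op\times\DD^S\to\DD$, for $t\in E_0(S)$, such that for every family $\vec X=(X_s)$ of domains
\[
E\Bigl(\coprod_s X_s\Bigr)\cong\coprod_{t\in E_0(S)}F^E_t(\vec X,\vec X).
\]
Their Lipschitz constants on hom-spaces will be bounded in terms of $E$ alone. Only the function space needs comment. A non-expanding map sends a domain into a single summand of a coproduct, and maps that choose different summands are at distance $\infty$. So for $h:E_0(S)\to E'_0(S)$ we can take
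\[
F^{[E,E']}_h(\vec X,\vec Y)=\prod_{t\in E_0(S)}\bigl[F^E_t(\vec Y,\vec X),\,F^{E'}_{h(t)}(\vec X,\vec Y)\bigr],
\]
and the bounds for $E$ and $E'$ add. Reindex the $F_t^E$ along $S\cong E_0(S)$ and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{exas}
The equation $X\cong 1+[X,X]$ has no solution. On the other hand, the equation
\[
X\cong\NN+X\times X+[X,[[X,L],L]]
\]
for the values of an untyped language with continuations induces $S\cong\NN+S\times S+1$. So it has a solution in complete metric spaces.
\end{exas}

\subsection{An explicit model of the lambda calculus}

The internal hom of $\Vcat$ is adjoint to $\otimes$ and not to $\times$. For this reason a solution of \eqref{eq:scott} need not interpret a term such as $\lambda x.xx$, which is a priori only $2$-Lipschitz. We now compute a solution that interprets all terms.

Let $L^+$ be the monoid $L$ with the metric $d^+$ obtained by replacing $\delta$ with $\max$ in \eqref{eq:d}. The triangle inequality holds as before, and $d\le d^+\le2d$. So $L^+$ is complete, and Theorem~\ref{thm:rigid} holds for it. We have
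\begin{equation}\label{eq:plus}
d^+(c,0)=\nu(c),\qquad d^+(c,c')\le\max(\nu(c),\nu(c')).
\end{equation}
Proposition~\ref{prop:L}(2) also holds for $d^+$, since multiplication does not increase heights.

\medskip\noindent
A \emph{coherence space} \cite{Girard87} will be a countable set $A$ with a reflexive and symmetric relation, called coherence. A \emph{clique} is a set of pairwise coherent elements. Put
\[
\langle A\rangle=\{x\in(L^+)^A\mid \supp x\text{ is a clique}\},\qquad\text{where}\quad\supp x=\{\alpha\mid x_\alpha\ne0\}.
\]
This is a closed subspace of $(L^+)^A$, hence complete. Let $A^\sharp$ be the set of all $m\in\NN^A$ whose support is a finite clique. Declare distinct $m$ and $m'$ coherent if $\supp m\cup\supp m'$ is \emph{not} a clique. In the notation of linear logic, $A^\sharp$ is $(!A)^\perp$ for the multiset exponential.

For $u\in\langle A^\sharp\rangle$ and $x\in\langle A\rangle$, at most one of the terms $u_mx^m$ is non-zero. Let $\ev(u,x)$ be that term, or $0$ if there is none.

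\begin{prop}\label{prop:coh}
The map $u\mapsto\ev(u,-)$ is an isometry $\langle A^\sharp\rangle\cong[\langle A\rangle,L^+]$, and every Lipschitz map $\langle A\rangle\to L^+$ is non-expanding.
\end{prop}

\begin{proof}
\emph{The map $\ev$ is non-expanding on $\langle A^\sharp\rangle\times\langle A\rangle$.} If $(u,x)$ and $(u',x')$ are within $r$, then $u_mx^m$ and $u'_m{x'}^m$ are within $r$ for every $m$. This suffices unless both values of $\ev$ are non-zero and come from different indices. In that case both have height at most $r$, and \eqref{eq:plus} applies.

\smallskip\noindent
\emph{Every Lipschitz $f:\langle A\rangle\to L^+$ is of the form $\ev(u,-)$.} For a clique $C$, extension by zeros makes $(L^+)^C$ a subspace of $\langle A\rangle$, and the restriction $f_C$ of $f$ to it is a monomial. For $C'\subseteq C$, the monomial $f_{C'}$ is either zero or has the same coefficient and exponent as $f_C$. Put $u_m=c$ if $f_{\supp m}=c\,x^m$ with $c\neq0$, and $u_m=0$ otherwise.

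Suppose that $u_m,u_{m'}\ne0$ and that $C=\supp m\cup\supp m'$ is a clique. Then $m$ and $m'$ both equal the exponent of $f_C$. So $u\in\langle A^\sharp\rangle$. Now let $C$ be any clique. If $f_C=c\,x^m$ with $c\ne0$, then $u_m=c$. If $f_C=0$, then $u_m=0$ whenever $\supp m\subseteq C$. In both cases $f$ agrees with $\ev(u,-)$ on $(L^+)^C$.

\smallskip\noindent
\emph{Distances are preserved.} Let $r$ be the distance between $\ev(u,-)$ and $\ev(u',-)$. We show that $d^+(u_m,u'_m)\le r$, assuming by symmetry that $u_m\ne0$. On $(L^+)^{\supp m}$ the two maps are $u_mx^m$ and some monomial $c'x^{m'}$. If $c'=0$ or $m'=m$, then $c'=u'_m$, and we evaluate at $x=1$.

Otherwise $u'_m=0$. Choose $\alpha$ with $m_\alpha\ne m'_\alpha$, and let $s=(-2,0)$, a point of height $1$. Put $x_\alpha=s^k$, and set the other coordinates in $\supp m$ to $1$. The two values then have heights $\nu(u_m)$ and $\nu(c')$. The Euclidean unit disc around $s$ contains finitely many entries of $u_m$ and $c'$. So for large $k$, one value has more copies of $s$ than the other has entries in this disc, and their matching distance is at least $1$. Hence $r\ge\max(\nu(u_m),\nu(c'))\ge d^+(u_m,0)$.
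\end{proof}

\begin{thm}\label{thm:lambda}
There is a complete metric space $D$ of diameter $1$ with
\[
D\cong D\times D\cong[D,D],
\]
such that every Lipschitz map $D^n\to D$ is non-expanding. The space $[D,D]$ is also the exponential $D^D$ for the cartesian product of $\Vcat$. Hence $D$ is an extensional model of the untyped lambda calculus with surjective pairing.
\end{thm}

\begin{proof}
Let $\Gamma(A)$ consist of $\NN$ disjoint copies of $A^\sharp$, elements of different copies being coherent. Then $\langle\Gamma(A)\rangle\cong\langle A^\sharp\rangle^\NN$. Regard the elements of $A^\sharp$ as finite multisets. Then $\Gamma$ preserves inclusions of induced substructures and unions of increasing sequences of them. So $A=\bigcup_n\Gamma^n(\emptyset)$ is a non-empty coherence space with $A=\Gamma(A)$.

Put $D=\langle A\rangle$. By Proposition~\ref{prop:coh}, $D\cong[D,L^+]^\NN$, and therefore $D\cong D\times D$. By the same proposition, all Lipschitz maps from $D^n\cong D$ to $L^+$, and hence to $D\subseteq(L^+)^A$, are non-expanding. The identity $D\times D\to D\otimes D$ is $2$-Lipschitz, so $[D\otimes D,L^+]=[D\times D,L^+]$. It follows that
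\[
[D,D]\cong[D\otimes D,L^+]^\NN=[D\times D,L^+]^\NN\cong[D,L^+]^\NN\cong D .
\]

Evaluation $[D,D]\times D\to D$ is $2$-Lipschitz, hence non-expanding. So for every space $Y$, a map $Y\to[D,D]$ is non-expanding if and only if its transpose $Y\times D\to D$ is.
\end{proof}

Application on $D$ thus meets the condition that quantitative algebra imposes on operations, whose strength for higher-order theories is stressed in \cite{DHLP}.

\subsection{Changing the quantale}\label{sec:base}

Let $\W$ be a commutative integral quantale. Suppose there is an injection $\iota:[0,1]\to\W$ that turns suprema into meets and satisfies $\iota(r)\otimes\iota(r')\le\iota(\min(1,r+r'))$. Applying $\iota$ to distances turns a space $X$ of diameter at most $1$ into a $\W$-category $\iota X$. This is a full embedding, and it preserves products and internal homs.

\begin{prop}
The $\W$-categories $\iota X$, for $X$ a domain, are closed under $[Z,-]$ for every $\W$-category $Z$. Every mixed-variance functor on them that is $\Wcat$-enriched in each variable has a fixed point. Equation \eqref{eq:scott} has non-trivial solutions in $\Wcat$.
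\end{prop}

\begin{proof}
Let $Z'$ be the set of objects of $Z$ with the distance $d(z,z')=\sup_f d(fz,fz')$, where $f$ ranges over the $\W$-functors $Z\to\iota L$. Then $Z(z,z')\le\iota(d(z,z'))$, so these $\W$-functors are exactly the non-expanding maps $Z'\to L$. Hence $[Z,\iota L]=\iota[Z',L]$, and the first claim follows as in Proposition~\ref{prop:closure}. An enriched functor on the $\iota X$ is the same as a locally non-expanding functor on $\DD$. The other claims thus follow from Theorems~\ref{thm:main} and~\ref{thm:scott}.
\end{proof}

\begin{exas}
For the quantale of probabilistic metric spaces \cite[Section~2.1]{BKV}, let $\iota(r)$ be the indicator function of $(r,\infty]$. Every continuous t-norm other than the minimum also qualifies. Such a t-norm restricts on some subinterval to a copy of the {\L}ukasiewicz or the product t-norm \cite{KMP}. Put $\iota(0)=1$, and send $r>0$ to the copy of $1-r$ or of $e^{-r}$, respectively.
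\end{exas}

\section{Conclusion}

We have found, inside the category of complete metric spaces and non-expanding maps, a full subcategory in which every enriched functor has a fixed point, and which is closed under products and under function spaces with arbitrary exponents. Some restriction on the spaces is unavoidable by Proposition~\ref{prop:cantor}, but no restriction on the maps is needed.

\medskip\noindent
Several questions remain open. We do not know which quantales admit a non-trivial solution of \eqref{eq:scott}. Our construction says nothing about finite quantales or about non-symmetric ultrametrics. Nor do we know whether a separable metric space can solve \eqref{eq:scott} non-trivially. Finally, Corollary~\ref{cor:cps} allows the functors $T_\V$ of \cite{BKV} anywhere inside an exponent. It would be interesting to extend the criterion of Theorem~\ref{thm:shadow} to equations in which they occur in every position.

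\end{document}
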